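# Near-optimal coresets and a near-linear time approximation scheme for $(k,\ell)$-median clustering under dynamic time warping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(k,\ell)$-median problem under dynamic time warping (DTW) takes $n$ sequences of at most $m$ points in $\mathbb R^d$. It asks for $k$ center sequences of at most $\ell$ points that minimize the sum of DTW distances from the inputs to their nearest centers. DTW violates the triangle inequality, and previous work paid for this with a factor polynomial in $m$, both in the approximation ratio and in the coreset size. We give a $(1+\varepsilon)$-approximation in expected time $O(nmd\log m)$ for constant $k$, $\ell$ and $\varepsilon$. We also determine how the optimal coreset size depends on $m$. For inputs of length exactly $m$ and constant $\ell$ and $\varepsilon$, size $O(k\log(2k)\log^{\ell-1}m)$ suffices, and size $\Omega(k\log^{\ell-1}m)$ is necessary whenever $k\ge\ell$. Both upper bounds rest on a DTW counterpart of the dimension reduction that Driemel, Höckendorff, Psarros and Sohler [11] found for the discrete Fréchet distance. All results extend to $p$-DTW and to the $k$-means objective.

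## 1 Introduction

A center-based clustering summarizes a data set by $k$ representatives. For points in Euclidean space this task is well understood. A $(1+\varepsilon)$-approximation for $k$-median or $k$-means can be found in near-linear time when $k$ and $\varepsilon$ are constants. There are also *coresets*, that is, weighted subsets that preserve the cost of every solution, whose size depends only on $k$ and $\varepsilon$ [8, 14].

Time series call for other distance measures, since two recordings of the same process rarely run at the same speed. A standard choice in data mining is dynamic time warping. It aligns two sequences monotonically and adds up the distances of the aligned points. In the variant $p$-DTW, the sum is replaced by a $p$-norm. Clustering under DTW is usually done with heuristics such as DTW barycenter averaging [21], which have no approximation guarantee. Following [13], theoretical work restricts the centers to $\ell$ vertices, which also prevents overfitting. The result is the $(k,\ell)$-median problem.

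For the discrete Fréchet distance, which takes the maximum over the aligned pairs, this problem has fast approximation schemes and small coresets. The proofs use the triangle inequality, which $p$-DTW satisfies only up to a factor of about $m^{1/p}$. This factor appears in the known approximation ratios and coreset sizes. Conradi, Kolbe, Psarros and Rohde [10] name the missing metric structure as the obstacle to transferring the $(1+\varepsilon)$-approximation schemes and coreset techniques to DTW. Two questions were thus left open. Does $(k,\ell)$-median under DTW have a near-linear time approximation scheme? And how must the size of a coreset depend on $m$?

We answer the first question affirmatively for constant $k$ and $\ell$, and show that the answer is negative for unbounded $k$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The answer to the second question is $\Theta(\log^{\ell-1}m)$ for inputs of equal length and fixed $k\ge\ell$ and $\varepsilon$.

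### 1.1 Related work

Computing a single DTW center of unrestricted length is NP-hard [4, 6]. Buchin, Driemel, van Greevenbroek, Psarros and Rohde [5] studied centers of constant length $\ell$. For $k=1$ they compute the mean under $2$-DTW exactly in time $(nm)^{2^{O(d\ell)}}$, and they approximate the sum of $p$-th powers of $p$-DTW within $2^p+\varepsilon$ in time $O(nm^{\ell+1})$. They also give a $(1+\varepsilon)$-approximation for a single median, and they point out the high dependence of their running times on $m$. For general $k$ they obtain the ratio $(8+\varepsilon)(m\ell)^{1/p}$ in time exponential in $k$.

Conradi et al. [10] reach a comparable ratio in polynomial time. They also construct the only coresets for this problem that we are aware of. Their size is quadratic in $k$ and $1/\varepsilon$, logarithmic in $n$, and polynomial in $d$, $\ell$ and $m^{1/p}$. For constant $\ell$ and $\varepsilon$ we improve the dependence on each of $k,n,d$ and $m$. Our bound is exponential in $\ell$, so theirs remains better for long centers. Dimension-free learning bounds for curves appear in [19].

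For the Fréchet distance, coresets of size polylogarithmic in $m$ are known [7, 20]. The starting point of this paper is the work of Driemel et al. [11]. They replace a univariate time series by one of constant length that has nearly the same discrete Fréchet distance to every series of length $\ell$. From this they derive an approximation scheme and a coreset whose size does not depend on $m$. The scheme was extended to higher ambient dimension in [12]. Neither paper treats DTW.

Several of our tools have precedents. Sequences are cut into pieces of small variation in coresets for segmentation [22] and in the near-neighbor structure for short DTW queries of Filtser, Filtser and Katz [15]. Run-length encoded DTW is studied in [16]. Finally, minimizing the sum of $p$-th powers of $p$-DTW resembles a constrained clustering of all input vertices. The sampling methods of [2] may therefore give another approximation scheme for that objective, although they do not produce coresets.

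## 2 Technical Overview

Our two main results are the following.

**Theorem 1** (Informal version of Theorem 22). *For constant $k,\ell,\varepsilon$, a $(1+\varepsilon)$-approximation for $(k,\ell)$-median under DTW can be computed with constant probability in expected time $O(nmd\log m)$.*

**Theorem 2** (Informal version of Theorems 20 and 23). *Let $\ell$ and $\varepsilon$ be constants. Every collection of time series of length $m$ has an $\varepsilon$-coreset of size $O(k\log(2k)\log^{\ell-1}m)$. For $k\ge\ell$, size $\Omega(k\log^{\ell-1}m)$ is necessary, even if $d=1$.*

If the inputs have different lengths, the upper bound grows by one factor of $\log m$.

### 2.1 Dimension reduction

The idea we take from [11] is that a short query sees very little of a long time series. The error of the best $\ell$-simplification is a lower bound on the distance to every query, so a small fraction of it can be spent on reducing the number of distinct values. After that, boundedly many *profiles* of traversals determine all distances.

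Under DTW we cannot shorten the series, because its distance to a faraway point reveals its length. We reduce the number of *runs* of equal vertices instead.

**Theorem 3** (Informal version of Theorem 13). *Every time series can be replaced by one with $\ell\varepsilon^{-O(1)}$ runs such that its DTW distance to each series of length at most $\ell$ changes by a factor of at most $1\pm\varepsilon$.*

We cut the series into blocks whose variation is small compared with the simplification error. Within a block we reduce the number of distinct values and keep the total distance to every single point. A traversal matches all but $\ell-1$ blocks to a single query vertex, and the remaining blocks cause little error.

### 2.2 From runs to metric spaces

The triangle inequality fails because runs act as weights and different series have different weights. We therefore classify the inputs by the rounded run lengths of their simplifications. For inputs of equal length there are $O(\log^{\ell-1}m)$ classes. Within a class, the simplifications lie in one normed space, and DTW is Lipschitz with respect to the norm. Moreover, a DTW center serves the class no better than its at most $4^\ell$ subsequences do in the normed space.

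A metric clustering algorithm thus gives a rough solution, which guides the sampling of a coreset. The dimension reduction makes the union bound over all solutions independent of $m$ and $d$.

For the approximation scheme we apply the dimension reduction to the coreset. Only polylogarithmically many vertices remain, so we can enumerate candidate solutions.

### 2.3 Additional results

For the coreset lower bound we place one series in each of $\Omega(\log^{\ell-1}m)$ classes, in such a way that $\ell$ centers can single out any one of them. We also show that for unbounded $k$ it is NP-hard to approximate $(k,3)$-median under $p$-DTW within $m^{1/p-\delta}$. The exponent of $m$ in the polynomial-time ratio of [10] is therefore optimal.

## 3 Preliminaries

A *time series* is a finite sequence $x=(x_1,\dots,x_{|x|})$ of vertices in $\mathbb R^d$, and $|x|$ is its *complexity*. Let $\mathbb X_\ell$ be the set of time series of complexity between $1$ and $\ell$. We fix constants $p,q\ge1$, on which all hidden constants may depend. Throughout, $m\ge2$ and $\varepsilon,\eta,\gamma,\delta\in(0,1/2]$. We work in the real RAM with unit-cost powers, logarithms and rounding.

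**Definition 4.** A *traversal* of $x$ and $y$ is a sequence $T$ of index pairs that leads from $(1,1)$ to $(|x|,|y|)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. Its cost and the *$p$-DTW distance* are
$$D_T(x,y)=\Big(\sum_{(i,j)\in T}\|x_i-y_j\|^p\Big)^{1/p},\qquad D(x,y)=\min_T D_T(x,y),$$
where $\|\cdot\|$ is the Euclidean norm. We write $D(x,C)=\min_{y\in C}D(x,y)$.

For series of equal complexity let $\|x-x'\|_p=(\sum_i\|x_i-x_i'\|^p)^{1/p}$. For a point $u$ let $\|x-u\|_p=(\sum_i\|x_i-u\|^p)^{1/p}$. Let $\mu(x)$ be the average of the vertices of $x$, and let $\sigma(x)=\|x-\mu(x)\|_p$. The inequalities of Jensen and Minkowski give, for every point $u$,
$$|x|^{1/p}\|\mu(x)-u\|\le\|x-u\|_p\qquad\text{and}\qquad\sigma(x)\le2\|x-u\|_p.\tag{1}$$

### 3.1 The $(k,\ell)$-clustering problem

**Problem 1.** Given a multiset $P\subset\mathbb X_m$ of $n$ time series, find a *solution*, that is, a nonempty set $C\subset\mathbb X_\ell$ with $|C|\le k$, that minimizes
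$$\mathrm{cost}(P,C)=\sum_{x\in P}D(x,C)^q.$$

The case $q=1$ is the $(k,\ell)$-median problem of [10], and $p=q=2$ is $k$-means under DTW. We write $\mathrm{OPT}$ for the infimum of the cost. An *$\varepsilon$-coreset* is a subset $S\subseteq P$ with nonnegative weights whose weighted cost satisfies $\mathrm{cost}(S,C)=(1\pm\varepsilon)\,\mathrm{cost}(P,C)$ for every solution $C$.

### 3.2 Runs and simplification error

**Definition 5.** For $a=(a_1,\dots,a_s)$ and positive integers $w=(w_1,\dots,w_s)$, let $a^w$ consist of $w_1$ copies of $a_1$, followed by $w_2$ copies of $a_2$, and so on. We say that $a^w$ has $s$ *runs*. Consecutive $a_i$ may coincide. The *simplification error* $\Delta(x)$ is the minimum of $\|x-x'\|_p$ over all $x'$ of complexity $|x|$ with at most $\ell$ runs.

Part (b) of the next lemma is a relative of the weak triangle inequalities in [5, 10, 15].

**Lemma 6.** *Let $y\in\mathbb X_\ell$ and $|x|=|x'|$. Then*

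*(a) $\Delta(x)\le D(x,y)$, and*

*(b) $|D(x,y)-D(x',y)|\le\ell^{1/p}\|x-x'\|_p$.*

*Proof.* For (a), take an optimal traversal and replace each $x_i$ by the first vertex of $y$ matched to it. For (b), note that each index $i$ occurs in at most $\ell$ pairs of a traversal $T$. Minkowski's inequality then gives the bound for every $D_T$, and hence for the minimum. ∎

### 3.3 Two known results

A *$\gamma$-cover* of a set $W\subset\mathbb R^N$ is a set that contains, for each vector of $W$, a vector within distance $\gamma$ in the maximum norm. The following standard statement combines symmetrization, Massart's lemma and the bounded differences inequality; see [3, Section 3].

**Theorem 7.** *Let $\mathcal F$ be a family of functions from a finite probability space to $[-M,M]$. Suppose that for all elements $\xi_1,\dots,\xi_N$ the set $\{(f(\xi_i))_{i\le N}:f\in\mathcal F\}$ has a $\gamma$-cover of size at most $\Gamma$. For independent random $\xi_1,\dots,\xi_N$ let $Z=\sup_{f\in\mathcal F}|\frac1N\sum_if(\xi_i)-\mathbb Ef|$. Then*
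$$\mathbb EZ\le2\gamma+2M\sqrt{2\ln(2\Gamma)/N}\qquad\text{and}\qquad\Pr[Z>\mathbb EZ+t]\le e^{-Nt^2/(2M^2)}\quad\text{for }t>0.$$

The second result concerns $k$-means++ seeding. It picks the first center uniformly from the input. Each further center is picked with probability proportional to the $q$-th power of its distance to the centers chosen so far.

**Theorem 8** (Wei [23, Corollary 1]). *Consider $n$ points in a metric space, with the sum of $q$-th powers of the distances to the nearest center as cost, and let $K\ge2$. Seeding with $2K$ centers uses $O(nK)$ distance evaluations, and its expected cost is at most $3\cdot4^q$ times the cost of any $K$ centers.*

## 4 Dimension reduction

We begin by cutting a time series into contiguous *blocks* of small variation. The merging procedure is that of Acharya et al. [1] for histograms.

**Lemma 9.** *Given $x\in\mathbb X_m$ and an integer $t\ge2\ell$, one can partition $x$ in time $O(md\log m)$ into at most $8t$ blocks $B$, each with $\sigma(B)^p\le2^{p+1}\Delta(x)^p/t$.*

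*Proof.* Start with singleton blocks, for which $\sigma=0$. While there are $b>8t$ blocks, form $\lfloor b/2\rfloor$ disjoint pairs of consecutive blocks and compute $\sigma$ for the union of each pair. Leave the $t$ pairs with the largest values unmerged and merge all other pairs. At most $(b+1)/2+t\le3b/4$ blocks remain. Hence there are $O(\log m)$ rounds, and each takes time $O(md)$.

Let $x^*$ attain $\Delta(x)$. In any round, at least $t-\ell+1\ge t/2$ of the unmerged unions lie within a run of $x^*$. By (1), their values $\sigma^p$ sum to at most $2^p\Delta(x)^p$. So one of these values is at most $2^{p+1}\Delta(x)^p/t$, and no block created in this round has a larger value. ∎

**Corollary 10.** *In time $O(md\log m+\ell^3d)$ one can compute a series $\tilde x$ with at most $\ell$ runs and $\|x-\tilde x\|_p\le100\Delta(x)$.*

*Proof.* Apply Lemma 9 with $t=2\ell$, and let $x'$ result from replacing each vertex by the average of its block. Then $\|x-x'\|_p\le32\Delta(x)$, and so $\|x'-x^*\|_p\le33\Delta(x)$.

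In each block $B$, overwrite $x^*$ by the one among its vertices in this block that is closest to $\mu(B)$. This increases neither the number of runs nor the distance to $x'$, and now all runs end at block boundaries. By (1), replacing the value of each run by the average of $x'$ over that run at most doubles the distance to $x'$.

Dynamic programming over the $O(\ell)$ blocks finds the series $\tilde x$ of this form that is closest to $x'$ in time $O(\ell^3d)$. It satisfies $\|x-\tilde x\|_p\le(32+66)\Delta(x)$. ∎

To avoid a dependence on $d$, we discretize the possible positions of a query vertex. The greedy choice of a subspace in the next proof is a known device; see for example [20]. We identify $\mathbb R^d$ with $\mathbb R^d\times\{0\}\subset\mathbb R^{d+1}$.

**Lemma 11.** *Let $V\subset\mathbb R^d$ be finite, $v_0\in V$ and $\rho>0$. There is a set $F(v_0,\rho)\subset\mathbb R^{d+1}$ of size $(|V|/\gamma)^{O(\gamma^{-2})}$, computable in time $d(|V|/\gamma)^{O(\gamma^{-2})}$, with the following property. For every $u\in\mathbb R^d$ with $\|u-v_0\|\le\rho$ there is $u'\in F(v_0,\rho)$ with*
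$$\big|\,\|v-u'\|-\|v-u\|\,\big|\le\gamma\rho\qquad\text{for all }v\in V.$$

*Proof.* For an affine subspace $H$, write $v_H$ for the projection of $v$ onto $H$, and let $e=u-u_H$. Start with $H=\{v_0\}$. While some $v\in V$ satisfies
$$|\langle e,v-v_H\rangle|>\tfrac{\gamma\rho}{4}\|v-v_H\|,$$
replace $H$ by the affine hull of $H$ and $v$. Each step decreases $\|e\|^2$ by more than $\gamma^2\rho^2/16$, so there are at most $16/\gamma^2$ steps.

For the final $H$ let $u^\circ=(u_H,\|e\|)$. For every $v\in V$ we have
$$\|v-u^\circ\|^2-\|v-u\|^2=2\langle e,v-v_H\rangle\qquad\text{and}\qquad\|v-u^\circ\|\ge\|v-v_H\|.$$
Therefore $\|v-u^\circ\|$ and $\|v-u\|$ differ by at most $\gamma\rho/2$. Also, $u^\circ$ lies in the ball of radius $\rho$ around $v_0$ in $H\times\mathbb R$.

For every $H$ spanned by $v_0$ and at most $16/\gamma^2$ further points of $V$, take a grid that comes within $\gamma\rho/2$ of each point of this ball. Such a grid needs $(1/\gamma)^{O(\gamma^{-2})}$ points. Let $F(v_0,\rho)$ be the union of the grids. ∎

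Next we reduce the number of values within a block. This amounts to a coreset for a single center (compare [9]), except that the weights must be integers that sum to $|B|$.

**Lemma 12.** *Given a time series $B$, one can compute in time $O(|B|d)$ a series $B'$ of the same complexity with $\eta^{-O(1)}\log(1/\delta)$ runs such that, with probability at least $1-\delta$,*
$$\|B'-u\|_p=(1\pm4\eta)\|B-u\|_p\qquad\text{for all }u\in\mathbb R^d.$$

*Proof.* The order of the vertices does not matter here. Let $\mu=\mu(B)$ and $r=\sigma(B)/|B|^{1/p}$. If $r=0$, take $B'=B$. Otherwise we split $B$ into three parts, using an integer $s$ chosen below. The part $U$ contains the vertices at distance more than $r/\eta$ from $\mu$, so $|U|\le\eta^p|B|$. Of the other vertices we keep fewer than $s$ unchanged, so that the size of the remaining part $I$ is a multiple of $s$.

Replace $U$ by a series $U'$ of $|U|$ copies of one point, chosen such that $\|U'-\mu\|_p=\|U-\mu\|_p$. Both $\|U-u\|_p$ and $\|U'-u\|_p$ are within $|U|^{1/p}\|\mu-u\|$ of this value. By (1), they differ by at most $2\eta\|B-u\|_p$.

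If $I$ is nonempty, draw $s$ vertices from it uniformly and independently, and let $I'$ contain $|I|/s$ copies of each. We claim that with probability at least $1-\delta$,
$$\big|\,\|I-u\|_p-\|I'-u\|_p\big|\le2\eta\|B-u\|_p\qquad\text{for all }u.\tag{2}$$

If $\|u-\mu\|\ge r/\eta^2$, then both norms equal $(1\pm\eta)|I|^{1/p}\|u-\mu\|$, and (2) follows from (1).

For the other points $u$, put $\rho=2r/\eta^2$ and $\theta=(\eta^3/2)^p$. The functions $v\mapsto(\|v-u\|/\rho)^p$ map $I$ to $[0,1]$. Apply Lemma 11 to any $s$ vertices together with $v_0=\mu$, using $\gamma=\theta/(8p)$. This gives a $\theta/8$-cover of size $(2s)^{\eta^{-O(1)}}$ for the values of these functions. By Theorem 7, some $s=\eta^{-O(1)}\log(1/\delta)$ ensures $Z\le\theta$ with probability at least $1-\delta$. In that case
$$\big|\,\|I-u\|_p^p-\|I'-u\|_p^p\big|\le|B|\theta\rho^p=(\eta\sigma(B))^p.$$
Since $|\alpha-\beta|^p\le|\alpha^p-\beta^p|$ for $\alpha,\beta\ge0$, inequality (1) again gives (2).

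Finally, $\|B-u\|_p$ is the $p$-norm of the corresponding values for the three parts. It therefore changes by at most $4\eta\|B-u\|_p$. The series $B'$ has at most $2s$ runs. ∎

### 4.1 Algorithm

> **Algorithm 1:** `ReduceRuns`$(x,\ell,\varepsilon,\delta)$
> 1. Partition $x$ by Lemma 9 with $t=\lceil2^{p+2}\ell(6/\varepsilon)^p\rceil$.
> 2. Replace each block $B$ by the series $B'$ of Lemma 12, with $\eta=\varepsilon/8$ and failure probability $\delta/(8t)$.
> 3. Return the concatenation $z$ of the new blocks.

**Theorem 13.** *For $x\in\mathbb X_m$, Algorithm 1 takes time $O(md\log m)$ and returns a series $z$ with $\ell\varepsilon^{-O(1)}\log(\ell/\delta)$ runs. With probability at least $1-\delta$,*
$$D(z,y)=(1\pm\varepsilon)D(x,y)\qquad\text{for all }y\in\mathbb X_\ell.$$
*Moreover, some $z$ with this property has only $\ell\varepsilon^{-O(1)}$ runs.*

*Proof.* The running time and the number of runs follow from the two lemmas. Assume that Lemma 12 succeeds for all blocks. Using it with $u=\mu(B)$ gives $\|B-B'\|_p\le3\sigma(B)$.

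Since $|z|=|x|$, it suffices to compare $D_T(z,y)$ and $D_T(x,y)$ for each traversal $T$. Let $n_B$ be the number of vertices of $y$ that $T$ matches to block $B$, and call $B$ *split* if $n_B\ge2$. We have $\sum_B(n_B-1)\le\ell-1$, so the numbers $n_B$ of the split blocks sum to at most $2\ell$.

Let $z^\circ$ agree with $x$ on the split blocks and with $z$ elsewhere. A block that is not split is matched to a single point, so $D_T(z^\circ,y)=(1\pm\varepsilon/2)D_T(x,y)$. Each vertex of a split block $B$ occurs in at most $n_B$ pairs. By Minkowski's inequality,
$$|D_T(z,y)-D_T(z^\circ,y)|^p\le\sum_{B\text{ split}}n_B\|B-B'\|_p^p\le2\ell\cdot3^p\cdot\frac{2^{p+1}\Delta(x)^p}{t}\le\Big(\frac{\varepsilon\Delta(x)}2\Big)^p.$$
Lemma 6(a) gives $\Delta(x)\le D_T(x,y)$, and the guarantee follows.

For the last statement, use Lemma 12 with failure probability $1/2$ and fix a successful outcome in each block. ∎

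### 4.2 Profiles

The $\ell$-profiles of [11] record the extreme values matched to each query vertex. For DTW we record how often each run is matched to it.

**Definition 14** (profile). Let $z=a^w$, let $T$ be a traversal of $a$ and $y$, and let $J_i=\{j:(i,j)\in T\}$. Choose one index $j_i\in J_i$ for each $i$. The resulting *profile* assigns to each pair $(i,j)\in T$ the multiplicity
$$\omega_{ij}=\begin{cases}1+\max\{w_i-|J_i|,0\}&\text{if }j=j_i,\\1&\text{otherwise.}\end{cases}$$

The set of profiles depends only on $w$ and $|y|$.

**Lemma 15.** *Let $e_{ij}=\|a_i-y_j\|^p$. Then $D(a^w,y)^p$ is the minimum of $\sum_{(i,j)\in T}\omega_{ij}e_{ij}$ over all profiles.*

*Proof.* Take a traversal of $a^w$ and $y$, replace each first index by the index of its run, and delete repetitions. This gives a traversal $T$ of $a$ and $y$. Run $i$ occurs in at least $\max\{w_i,|J_i|\}$ of the original pairs, and these include every $j\in J_i$. Its contribution is thus at least $\sum_{j\in J_i}\omega_{ij}e_{ij}$ if $j_i$ minimizes $e_{ij}$ over $J_i$.

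Conversely, every profile is realized by a traversal. If $w_i\ge|J_i|$, match $\omega_{ij}$ consecutive copies of $a_i$ to each $y_j$ with $j\in J_i$. Otherwise, distribute the indices of $J_i$ in order among the $w_i$ copies, giving each copy at least one. ∎

**Corollary 16.** *Let $a^w$ have $s$ runs and let $y\in\mathbb X_\ell$.*

*(a) If $w_i'\le(1+\eta)w_i$ for all $i$, then $D(a^{w'},y)\le(1+\eta)D(a^w,y)$.*

*(b) There are $j_1\le\dots\le j_s$ such that $b=(y_{j_1},\dots,y_{j_s})$ satisfies $\|a^w-b^w\|_p\le D(a^w,y)$.*

*(c) $D(a^w,y)$ can be computed in time $O(sd\ell^3)$.*

*Proof.* For fixed $T$ and the best choice of $j_i$, run $i$ contributes
$$\max\{w_i,|J_i|\}\,e_{ij_i}+\sum_{j\in J_i}(e_{ij}-e_{ij_i}).$$
All terms are nonnegative, which gives (a). The contribution is at least $w_ie_{ij_i}$, and $\max J_i\le\min J_{i+1}$, which gives (b). For (c), use dynamic programming over the pairs $(i,\max J_i)$. ∎

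We can now bound the number of essentially different queries. The bound involves neither $d$ nor the complexity of the inputs.

**Lemma 17.** *For all time series $x^1,\dots,x^N$ and all $\rho_1,\dots,\rho_N>0$, the set of vectors*
$$\big(\min\{D(x^h,y)/\rho_h,\,1\}\big)_{h\le N},\qquad y\in\mathbb X_\ell,$$
*has a $\gamma$-cover of size $(2N)^{(\ell/\gamma)^{O(1)}}$.*

*Proof.* By Theorem 13, we may replace each $x^h$ by a series with at most $s=\ell\gamma^{-O(1)}$ runs, which changes each entry by at most $\gamma/2$. We treat the $\ell$ possible values of $|y|$ separately.

Let $\varphi_{v,\rho}(u)=\min\{\|v-u\|/\rho,1\}$. By Lemma 15, entry $h$ is the minimum of $1$ and of one $p$-norm for each profile. Each such norm is taken over at most $s+\ell$ numbers $\varphi_{v,\rho}(y_j)$, where $v$ is the value of a run and $\rho=\rho_h\omega_{ij}^{-1/p}$. For a fixed run, $\omega_{ij}$ takes at most $\ell+1$ values. So at most $n'=Ns(\ell+1)$ pairs $(v,\rho)$ occur in total.

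Put $\gamma'=\gamma/(2s+2\ell)$. It suffices to find a $\gamma'$-cover of the vectors $(\varphi_{v,\rho}(u))_{(v,\rho)}$, $u\in\mathbb R^d$, and to use it for each vertex of $y$.

Include the all-ones vector in the cover. For any $u$ with a different vector, let $(v_0,\rho_0)$ be a pair with $\varphi_{v_0,\rho_0}(u)<1$ and $\rho_0$ minimal. All entries with $\rho<\rho_0$ equal $1$. Apply Lemma 11 with accuracy $\gamma'$ to the set of all points $v$ that occur. It gives $u'\in F(v_0,\rho_0)$ such that all entries with $\rho\ge\rho_0$ are within $\gamma'$ of $\varphi_{v,\rho}(u')$.

Thus $(v_0,\rho_0)$ and $u'$ determine the vector up to $\gamma'$. There are $(n'/\gamma')^{O(\gamma'^{-2})}$ choices, and raising this number to the power $\ell$ gives the bound. ∎

## 5 Coreset for $(k,\ell)$-median

Let $\eta=c\,\varepsilon/\ell^{2q}$ for a sufficiently small constant $c>0$. Let $N=\lceil4^\ell(\ell/\eta)^{c'}k\log(2k)\rceil$ for a sufficiently large constant $c'$.

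> **Algorithm 2:** `Coreset`$(P,k,\ell,\varepsilon)$
> 1. For each $x\in P$ compute $\tilde x=a(x)^{w(x)}$ by Corollary 10. Partition $P$ into *classes* according to the sequence $(\lfloor\log_{1+\eta}w_i(x)\rfloor)_i$. Perform steps 2–4 for each class $Q$.
> 2. Let $w$ be the vector $w(x)$ of an arbitrary member of $Q$. Apply Theorem 8 with $K=4^\ell k$ to the points $a(x)$, $x\in Q$, under the metric $d_w(a,b)=\|a^w-b^w\|_p$. Let $b(x)$ be the chosen center nearest to $a(x)$. The nonempty sets $Q_b=\{x\in Q:b(x)=b\}$ are the *groups*, and $g$ is their number.
> 3. Let $r_x=\ell^{1/p}\|x-b(x)^{w(x)}\|_p$ and $R_Q=\sum_{x\in Q}r_x^q$. Define
> $$\pi_x=\frac{r_x^q}{2R_Q}+\frac1{2g|Q_{b(x)}|},$$
> where the first summand is read as $1/(2|Q|)$ if $R_Q=0$.
> 4. If $|Q|\le N$, let $S_Q=Q$ with unit weights. Otherwise let $S_Q$ consist of $N$ independent samples from $\pi$, where a sample $x$ has weight $1/(N\pi_x)$. Draw $S_Q$ anew until every group $Q_b$ has total weight $(1\pm\eta)|Q_b|$.
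> 5. Return $S=\bigcup_QS_Q$.

### 5.1 A rough solution within a class

Fix a class $Q$. For a solution $C$ let $G_b(C)=D(b^w,C)$. All members of a group have roughly this distance to $C$.

**Lemma 18.** *For every solution $C$,*

*(a) $|D(x,C)-G_{b(x)}(C)|\le\eta\,G_{b(x)}(C)+r_x$ for all $x\in Q$, and*

*(b) $\mathbb ER_Q\le O(\ell^{2q})\,\mathrm{cost}(Q,C)$.*

*Proof.* Corresponding entries of $w$ and $w(x)$ differ by a factor of at most $1+\eta$. So Corollary 16(a) gives $D(b(x)^{w(x)},C)=(1\pm\eta)G_{b(x)}(C)$. By Lemma 6(b), this distance is within $r_x$ of $D(x,C)$, which proves (a).

For (b), Corollary 16(a), Corollary 10 and Lemma 6 show that
$$D(a(x)^w,C)\le2D(\tilde x,C)\le2D(x,C)+200\ell^{1/p}\Delta(x)\le202\,\ell^{1/p}D(x,C).$$
Let $s\le\ell$ be the length of $w$. Let $Y$ be the set of all $(y_{j_1},\dots,y_{j_s})$ with $y\in C$ and $j_1\le\dots\le j_s$. Then $|Y|\le k\binom{s+\ell-1}{s}\le K$. By Corollary 16(b), $d_w(a(x),Y)\le202\,\ell^{1/p}D(x,C)$. Theorem 8 now gives
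$$\mathbb E\sum_{x\in Q}d_w(a(x),b(x))^q\le O(\ell^{q/p})\,\mathrm{cost}(Q,C).$$
The claim follows because $r_x\le\ell^{1/p}\big(100\Delta(x)+2d_w(a(x),b(x))\big)$ and $\Delta(x)\le D(x,C)$. ∎

### 5.2 Sampling

As in the metric coreset frameworks [8, 14], we estimate the deviation from the rough solution, and we handle distant centers through the group weights. Lemma 18(a) takes the place of the triangle inequality.

**Lemma 19.** *Fix the outcome of step 2. Step 4 needs at most two attempts in expectation. There is a random variable $Z_Q\ge0$ with $\mathbb EZ_Q\le2\eta R_Q$ such that, for all solutions $C$,*
$$|\mathrm{cost}(S_Q,C)-\mathrm{cost}(Q,C)|\le O(\eta)\big(\mathrm{cost}(Q,C)+R_Q\big)+Z_Q.$$

*Proof.* Assume $|Q|>N$, since otherwise there is no error. The weight of a group $Q_b$ has expectation $|Q_b|$ and is a sum of $N$ independent terms in $[0,2g|Q_b|/N]$. By Chernoff's bound, an attempt fails with probability at most $2g\exp(-\eta^2N/(6g))$. Since $g\le2\cdot4^\ell k$, this is at most $1/2$.

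*Splitting the cost.* Consider a solution $C$ and write $G=G_{b(x)}(C)$. Call $x$ *near* if $G<r_x/\eta$. Let $h_C(x)=D(x,C)^q-G^q$ if $x$ is near, and let $h_C(x)=0$ otherwise. If $x$ is not near, Lemma 18(a) gives $D(x,C)=(1\pm2\eta)G$. In both cases,
$$D(x,C)^q=(1\pm O(\eta))\,G^q+h_C(x).$$

Let $\Phi=\sum_b|Q_b|G_b(C)^q$. The first terms sum to $(1\pm O(\eta))\Phi$ over $Q$. The same holds for their weighted sum over $S_Q$, by the condition on the group weights. Lemma 18(a) also gives $G\le2(D(x,C)+r_x)$, so $\Phi=O(\mathrm{cost}(Q,C)+R_Q)$. The stated inequality therefore holds with
$$Z_Q=\sup_C\Big|\sum_{i=1}^N\frac{h_C(x^i)}{N\pi_{x^i}}-\sum_{x\in Q}h_C(x)\Big|,$$
where $x^1,\dots,x^N$ are the samples. If $R_Q=0$, then no series is near and $Z_Q=0$. Assume from now on that $R_Q>0$.

*Bounding $Z_Q$.* We apply Theorem 7 to the functions $f_C(x)=h_C(x)/(R_Q\pi_x)$. They vanish when $r_x=0$. For $r_x>0$ define
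$$\rho_x=3r_x/\eta,\qquad\alpha_x=\min\{D(x,C)/\rho_x,1\},\qquad\beta_x=\min\{G/\rho_x,1\}.$$
Then $x$ is near exactly if $\beta_x<1/3$, and in that case $D(x,C)\le\rho_x$ by Lemma 18(a). Hence
$$f_C(x)=\frac{\rho_x^q}{R_Q\pi_x}\,(\alpha_x^q-\beta_x^q)\,\mathbf 1[\beta_x<1/3].$$
The first factor is at most $M=2(3/\eta)^q$, so $|f_C|\le M$. Put $\gamma=\eta/(8qM)$. If we know the indicator exactly, and $\alpha_x$ and $\beta_x$ up to $\gamma$, then we know $f_C(x)$ up to $\eta/4$.

Fix any $N$ members of $Q$. The vector of their values $\alpha_x$ is an entrywise minimum of at most $k$ vectors of the kind covered by Lemma 17. It thus has a $\gamma$-cover of size $(2N)^{k(\ell/\gamma)^{O(1)}}$. Within a group $Q_b$, the indicators and the values $\lfloor\beta_x/\gamma\rfloor$ are monotone step functions of the single number $G_b(C)$. Together they take $O(N/\gamma)$ different values.

We obtain an $\eta/4$-cover for the functions $f_C$ whose size $\Gamma$ satisfies
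$$\ln\Gamma\le k(\ell/\gamma)^{O(1)}\log(2N)+O(g\log(N/\gamma))\le4^\ell k(\ell/\eta)^{O(1)}\log(2N).$$
If $c'$ is large enough, Theorem 7 gives $\mathbb EZ_Q\le\eta R_Q$ for a single attempt. Conditioning on the success of the attempt at most doubles this expectation. ∎

**Theorem 20.** *With probability at least $9/10$, Algorithm 2 returns an $\varepsilon$-coreset. Its expected running time is $O(nmd\log m)+2^{O(\ell)}knd$. If all input series have complexity $m$, the output has size at most*
$$(\ell/\varepsilon)^{O(\ell)}\,k\log(2k)\,\log^{\ell-1}m.$$
*For arbitrary $P\subset\mathbb X_m$, the same bound holds with $\log^\ell m$ in place of $\log^{\ell-1}m$.*

*Proof.* Summing Lemma 19 over the classes gives
$$|\mathrm{cost}(S,C)-\mathrm{cost}(P,C)|\le O(\eta)\,\mathrm{cost}(P,C)+W$$
for all solutions $C$, where $W=\sum_Q(O(\eta)R_Q+Z_Q)$ does not depend on $C$. Sum Lemma 18(b) over the classes and take the infimum over all solutions. This shows that $\mathbb EW\le O(\eta\ell^{2q})\,\mathrm{OPT}$. If $c$ is small enough, Markov's inequality gives $W\le\varepsilon\,\mathrm{OPT}/2$ with probability at least $9/10$, and then $S$ is an $\varepsilon$-coreset.

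Each class contributes at most $N$ series. A class is described by at most $\ell$ integers, each with $O(\eta^{-1}\log m)$ possible values. If $|x|=m$, the longest run of $\tilde x$ has length between $m/\ell$ and $m$. There are at most $\ell$ choices for its position and only $O(\eta^{-1}\log(2\ell))$ choices for its integer. This gives both size bounds.

The classes are formed by hashing. The running time is dominated by Corollary 10 and the seeding in step 2. ∎

## 6 Near-linear time approximation scheme

### 6.1 Computing candidate centers

We construct candidates for single vertices. This suffices because DTW is monotone in the pointwise distances.

**Lemma 21.** *Given a finite set $V\subset\mathbb R^d$, one can compute a set $F\subset\mathbb R^d$ of size $(|V|/\gamma)^{O(\gamma^{-2})}$ in time $d(|V|/\gamma)^{O(\gamma^{-2})}$ with the following property. For every $u\in\mathbb R^d$ there is $u'\in F$ with $\|v-u'\|\le(1+2\gamma)\|v-u\|$ for all $v\in V$.*

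*Proof.* For all distinct $v_0,v_1\in V$ and all integers $0\le j\le\lceil\log_2(1/\gamma)\rceil$, take the set $F(v_0,2^{-j}\|v_1-v_0\|)$ of Lemma 11 and project it to $\mathbb R^d$. The projection does not increase distances to $V$. Let $F$ consist of these points and of $V$.

Given $u\notin V$, let $v_0$ be its nearest point in $V$ and let $r=\|u-v_0\|$. Suppose first that some $v_1\in V$ satisfies $r\le\|v_1-v_0\|\le r/\gamma$. Then we used $F(v_0,\rho)$ for some $\rho\in[r,2r]$. It yields a point whose distance to any $v\in V$ is at most $\|v-u\|+2\gamma r\le(1+2\gamma)\|v-u\|$.

If there is no such $v_1$, take $u'=v_0$. For $v\in V$ there are two cases. Either $\|v-v_0\|<r\le\|v-u\|$, or $r<\gamma\|v-v_0\|$. In the second case the triangle inequality gives $\|v-v_0\|\le\|v-u\|/(1-\gamma)\le(1+2\gamma)\|v-u\|$. ∎

### 6.2 Putting everything together

Let $\varepsilon'$ be $\varepsilon$ divided by a sufficiently large constant.

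> **Algorithm 3:** `Cluster`$(P,k,\ell,\varepsilon)$
> 1. Let $S=$ `Coreset`$(P,k,\ell,\varepsilon')$.
> 2. Obtain $S'$ by replacing each $x\in S$ with `ReduceRuns`$(x,\ell,\varepsilon',1/(10|S|))$, keeping its weight.
> 3. Compute $F$ by Lemma 21, with $\gamma=\varepsilon'$, for the set $V$ of all vertices of $S'$.
> 4. Among all solutions with vertices in $F$, return one that minimizes $\mathrm{cost}(S',\cdot)$.

**Theorem 22.** *For every $P\subset\mathbb X_m$, Algorithm 3 returns a $(1+\varepsilon)$-approximation for Problem 1 with probability at least $4/5$. Its expected running time is*
$$O(nmd\log m)+2^{O(\ell)}knd+(k\ell/\varepsilon)^{O(k\ell^2/\varepsilon^2)}\,d.$$

*Proof.* By Theorems 13 and 20, with probability at least $4/5$ we have $\mathrm{cost}(S',C)=(1\pm O(\varepsilon'))\,\mathrm{cost}(P,C)$ for all solutions $C$. Take any solution and move each of its vertices to $F$ as in Lemma 21. The cost of every traversal with a member of $S'$ grows by a factor of at most $1+2\varepsilon'$. So the returned solution has cost at most $(1+O(\varepsilon'))\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}$ on $P$.

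Steps 1 and 2 account for the first two terms of the running time. The series in $S'$ have $(k\ell\varepsilon^{-1}\log m)^{O(\ell)}$ runs in total, and this also bounds $|V|$. Step 4 considers at most $(|F|+1)^{k\ell}$ solutions and evaluates them by Corollary 16(c). Hence steps 3 and 4 take time $d(k\ell\varepsilon^{-1}\log m)^\tau$ for an integer $\tau=O(k\ell^2/\varepsilon^2)$.

Since $(\ln m)^{2\tau}\le(2\tau)!\,m$, this time is at most $dA\sqrt m$ with $A=(k\ell/\varepsilon)^{O(\tau)}$. Finally, $A\sqrt m\le m+A^2$. ∎

## 7 Lower bounds

Under the discrete Fréchet distance, univariate time series have coresets whose size is independent of $m$ [11]. We show that this fails under DTW. As in other coreset lower bounds, such as [17], we use exponentially spaced scales to single out individual inputs.

**Theorem 23.** *There is a constant $c_0>0$ such that the following holds for all $k\ge\ell\ge2$ and $m\ge4\ell^2$. There is a multiset $P$ of univariate time series of complexity exactly $m$ such that every $\frac12$-coreset of $P$ has size at least*
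$$(k-\ell+1)\Big(\frac{c_0\log m}{\ell\log\ell}\Big)^{\ell-1}.$$

*Proof.* Let $\kappa=q/p$ and define
$$K=\big\lceil(50\cdot2^\kappa\ell)^{\ell/\kappa}\big\rceil,\qquad\Lambda=K^{\kappa/\ell},\qquad L=1+\Big\lfloor\log_K\frac m{2\ell}\Big\rfloor.$$
Then $\Lambda\ge50\cdot2^\kappa\ell$ and $L=\Omega(\log m/(\ell\log\ell))$.

*The instance.* Let $\mathcal A=\{0,\dots,L-1\}^{\ell-1}\times\{0\}$. For $\alpha\in\mathcal A$ put $w_i(\alpha)=K^{\alpha_i}$ for $i<\ell$, and put $w_\ell(\alpha)=m-\sum_{i<\ell}w_i(\alpha)\in[m/2,m]$. For $0\le j\le k-\ell$ let $a(j)=(j\ell+1,\dots,j\ell+\ell)$. For all $j$ and $\alpha$, the multiset $P$ contains
$$x_{j,\alpha}=a(j)^{w(\alpha)}\qquad\text{with multiplicity}\qquad n_\alpha=\big\lceil\Lambda^{\ell L-\sum_i\alpha_i}\big\rceil.$$

*Singling out one series.* Fix $j$ and $\alpha$. For $i\le\ell$, let $y^i$ result from $a(j)$ by increasing its $i$-th vertex by $t_i=\frac12w_i(\alpha)^{-1/p}$. Let the solution $C_{j,\alpha}$ consist of $y^1,\dots,y^\ell$ and of the $k-\ell$ series $a(j')$ with $j'\ne j$. All inputs with first index $j'\ne j$ have cost $0$.

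For every $\beta\in\mathcal A$ we have $D(x_{j,\beta},y^i)^p=w_i(\beta)t_i^p$. Indeed, matching each run to its own vertex has this cost, and no vertex of $y^i$ is closer than $t_i$ to the value of run $i$. The centers $a(j')$ are at distance at least $1$ from $x_{j,\alpha}$. So $D(x_{j,\alpha},C_{j,\alpha})=1/2$, and the copies of $x_{j,\alpha}$ contribute $2^{-q}n_\alpha$ to the cost.

Now let $\beta\ne\alpha$, and put $v=\beta-\alpha$ and $v_{\min}=\min_iv_i$. We have $w_i(\beta)/w_i(\alpha)\le2K^{v_i}$ for all $i\le\ell$, and $n_\beta/n_\alpha\le2\Lambda^{-\sum_iv_i}$. Therefore
$$\frac{n_\beta\,D(x_{j,\beta},C_{j,\alpha})^q}{2^{-q}n_\alpha}\le2\Lambda^{-\sum_iv_i}\,(2K^{v_{\min}})^\kappa=2^{\kappa+1}\Lambda^{-\sum_i(v_i-v_{\min})}.$$
Because $v_\ell=0$, distinct $\beta\ne\alpha$ give distinct nonzero vectors $(v_i-v_{\min})_i$ of nonnegative integers. The ratios thus sum to at most
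$$2^{\kappa+1}\big((1-1/\Lambda)^{-\ell}-1\big)\le2^{\kappa+2}\ell/\Lambda<1/10.$$
In other words, all other inputs together contribute less than a tenth of what the copies of $x_{j,\alpha}$ contribute.

*Every series is needed.* Let $S$ be a $\frac12$-coreset, and let $\lambda_{j,\alpha}$ be the total weight that it gives to $x_{j,\alpha}$. The solution $C_{j,\alpha}$ shows that $\lambda_{j,\alpha}\le\frac32\cdot\frac{11}{10}n_\alpha<2n_\alpha$. This holds for all $j$ and $\alpha$. If some $\lambda_{j,\alpha}$ were $0$, we would get
$$\mathrm{cost}(S,C_{j,\alpha})\le\tfrac2{10}\,2^{-q}n_\alpha<\tfrac12\,\mathrm{cost}(P,C_{j,\alpha}),$$
a contradiction. So $S$ contains all $(k-\ell+1)L^{\ell-1}$ distinct series. ∎

The scheme of [11] for the discrete Fréchet distance allows unbounded $k$. This does not carry over to DTW either.

**Theorem 24.** *Let $0<\delta<q/p$ be constant. If $k$ is part of the input, it is NP-hard to approximate Problem 1 within a factor of $m^{q/p-\delta}$, even for $d=1$ and $\ell=3$.*

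*Proof.* Holyer [18] showed that it is NP-complete to decide whether the edges of a graph can be partitioned into triangles. Take a graph on $\{1,\dots,\nu\}$ with $3k$ edges. Let $m=2\nu^h$ for a large integer constant $h$. For each edge $\{u,v\}$ with $u<v$, create the series that consists of $m/2$ copies of $u$ followed by $m/2$ copies of $v$.

If a partition exists, use the vertices of each triangle, in increasing order, as a center. For an edge of the triangle, match both runs at cost $0$ and match the third vertex once. The total cost is at most $3k\nu^q\le\nu^{q+2}$.

Say that a center *covers* an edge if both endpoints are at distance less than $1/2$ from some vertex of the center. A center covers at most three edges, and it covers three only if they form a triangle. So if no partition exists, every solution leaves some edge uncovered. That edge alone costs at least $2^{-q}(m/2)^{q/p}$.

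The ratio between the two cases is at least $m^{q/p}/(4^q\nu^{q+2})$. This exceeds $m^{q/p-\delta}$ if $h$ is large enough. ∎

## 8 Conclusions

A time series can be compressed for short DTW queries much as it can for short Fréchet queries, provided that one counts runs instead of vertices. This gives a near-linear time approximation scheme for constant $k$ and $\ell$. The run lengths that survive the compression account for the factor $\log^{\ell-1}m$ in the optimal coreset size.

Some gaps remain. For constant $\ell$ and $\varepsilon$ and for $k\ge\ell$, our coreset bounds differ by a factor of $\log k$, and by a further factor of $\log m$ if the inputs have different lengths. We have not determined the exponent of $\log m$ for $k<\ell$. We also do not know whether the factor $\varepsilon^{-O(\ell)}$ can be made polynomial while the size stays near-linear in $k$.
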